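# A p-adic GAGA theorem for holonomic modules over reductive Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that base change to the p-adic Arens–Michael envelope $\hat U(\mathfrak g)$ identifies category $\mathcal O$ with a category of coadmissible modules. We extend this to all holonomic $\mathfrak g$-modules defined over number fields. For these modules, which need not have any weight vectors, completion preserves simplicity and all Ext groups. We determine exactly which fields of definition have this property. For modules with finite multiplicities under a reductive subalgebra we prove an equivalence with no arithmetic hypothesis, which contains Schmidt's.

## 1. Introduction

Let $K$ be a finite extension of $\mathbb Q_p$ with ring of integers $R$. Let $G$ be a split reductive group over $\mathbb Z$, with Lie algebra $\mathfrak g$ over $K$. Write $U=U(\mathfrak g)$, and let $\hat U$ be its Arens–Michael envelope. The *completion* of a finitely generated $U$-module $M$ is the coadmissible module $\hat M=\hat U\otimes_UM$.

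### Previous results

* Schmidt [Sch] proved that completion is an equivalence from the parabolic category $\mathcal O^{\mathfrak p}$ onto a category $\hat{\mathcal O}^{\mathfrak p}$ of coadmissible weight modules. Dupré [Du] and Peña Vázquez [PV] developed analogous categories for quantum groups and Cherednik algebras.
* Ardakov, Bode and Wadsley [ABW, Theorem 3.1] proved that $\hat U$ is faithfully flat over $U$.
* Boxer, Calegari, Gee and Pilloni [BCGP, §2.3] compared the homology of $M$ and $\hat M$ under nilradicals of parabolic subalgebras, for $M\in\mathcal O$ with non-Liouville weights.
* For differential operators, Bitoun and Bode [BiBo] proved coadmissibility for extensions of meromorphic connections whose $b$-functions have roots of positive type. Reichardt [Re] studies finite length in that setting.

### New results

For a subfield $F\subset K$ put $U_F=U(\mathfrak g_F)$. Call a finitely generated $U_F$-module $M$ *holonomic* (compare [Lo]) if it is killed by an ideal of finite codimension in the centre and its associated variety satisfies

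$$\dim(\operatorname{Var}M\cap\mathbb O)\le\tfrac12\dim\mathbb O\quad\text{for every nilpotent coadjoint orbit }\mathbb O.\tag{1}$$

The variety $\mathfrak k^\perp$ satisfies (1) when $\mathfrak k$ contains the nilradical of a Borel subalgebra [CG, §3.3] or is a symmetric subalgebra [KR]. So modules in $\mathcal O$, Whittaker modules of finite length and Harish-Chandra modules are holonomic. For $\mathfrak{sl}_2$, every module of finite length is holonomic.

Let $\mathcal H_F$ be the category of $U$-modules of finite length whose composition factors are subquotients of modules $K\otimes_FM$ with $M$ holonomic.

Call $a\in\bar K$ *tame* if for some $C\ge1$ we have $|a-n|\ge C^{-|n|_\infty}$ for all but finitely many $n\in\mathbb Z$. Every element outside $\mathbb Z_p$ is tame. Call $F$ *Diophantine* if every element of $\bar F$ is tame. Number fields are Diophantine by Liouville's inequality. So is $\mathbb Q(t)$ for almost every $t\in K$ (§6).

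**Theorem A.** *Let $F\subset K$ be Diophantine and let $M,N\in\mathcal H_F$.*

1. *The map $\operatorname{Ext}^i_U(M,N)\to\operatorname{Ext}^i_{\hat U}(\hat M,\hat N)$ is bijective for all $i\ge0$.*
2. *Every $\hat U$-submodule of $\hat M$ is the completion of a unique submodule of $M$. In particular, $\hat M$ is simple if $M$ is.*
3. *Completion is an equivalence from $\mathcal H_F$ onto a Serre subcategory of the category of $\hat U$-modules. A quasi-inverse sends $V$ to the sum of its $U$-submodules that lie in $\mathcal H_F$.*

*Conversely, if $\mathfrak g$ is not abelian and $F$ is not Diophantine, then statements 1 and 3 are false.*

**Corollary B.** *Let $F$ be Diophantine and $M\in\mathcal H_F$.*

*(a) A coadmissible module containing $M$ as a dense $U$-submodule is isomorphic to $\hat M$.*

*(b) Let $\mathfrak k\subset\mathfrak g_F$ be a subalgebra such that $\mathfrak k^\perp$ satisfies (1), and let $\sigma$ be a finite-dimensional $\mathfrak k$-module. Then $H^*(\mathfrak k,\sigma\otimes_FM)=H^*(\mathfrak k,\sigma\otimes_F\hat M)$.*

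Part (a) is a p-adic analogue of the Casselman–Wallach uniqueness theorem.

For arbitrary holonomic modules over $K$, even full faithfulness fails (§6). It does hold unconditionally in the following setting. Let $\mathfrak k$ be the Lie algebra of a connected reductive subgroup of $G_K$. Call a $\mathfrak k$-module *admissible* if it is a direct sum of finite-dimensional simple modules with finite multiplicities.

**Theorem C.** *Completion is an equivalence between*

* *$U$-modules of finite length that are admissible over $\mathfrak k$, and*
* *coadmissible $\hat U$-modules of finite length whose $\mathfrak k$-finite vectors are dense and admissible.*

*A quasi-inverse takes $\mathfrak k$-finite vectors. Statement 2 of Theorem A holds for these modules.*

Objects of $\hat{\mathcal O}^{\mathfrak p}$ have finite length [Sch, §4.3]. Schmidt's equivalence is therefore the case of Theorem C in which $\mathfrak k$ is a Cartan subalgebra and the weights lie in finitely many translates of a cone.

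The main result is Theorem A. For category $\mathcal O$ with non-Liouville weights, its first statement can also be deduced from [BCGP]. I know of no earlier theorem giving full faithfulness, the Ext comparison or simplicity for general holonomic modules.

Lemma 4 below is a version of Clark's argument [Cl]. The use of iterated Bernstein equations with control of small divisors follows Bitoun–Bode [BiBo].

## 2. Preliminaries

### Completions

Fix a $\mathbb Z$-basis $\xi_i$ of $\mathfrak g_{\mathbb Z}$. Then $\hat U$ is the completion of $U$ for the norms

$$\Big\|\sum c_\beta\xi^\beta\Big\|_r=\max|c_\beta|r^{|\beta|},\qquad r\ge1.$$

Let $U^\circ_n$ be the $n$-th step of the PBW filtration of $U(\mathfrak g_R)$. The same norms define the ring $K\{z\}$ of entire series and the Arens–Michael envelope $\hat A_d$ of the Weyl algebra $A_d=K\langle x_1,\dots,x_d,\partial_1,\dots,\partial_d\rangle$. For a module $M$ over $F$ we write $\hat M$ for the completion of $M_K=K\otimes_FM$.

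The algebra $\hat U$ is Fréchet–Stein [Sch, §3.2]. So is $\hat A_d$, which is a quotient of the envelope of a Heisenberg Lie algebra by a closed ideal. Over such an algebra, finitely generated submodules of coadmissible modules are closed, and maps of coadmissible modules are continuous with closed image [ST, §3]. By faithful flatness, completion is exact and $M$ embeds densely in $\hat M$. Flatness also gives

$$\operatorname{Ext}^i_{\hat U}(\hat M,\hat N)=\operatorname{Ext}^i_U(M,\hat N).\tag{2}$$

**Lemma 1.** *Let $\mathcal C$ be a category of $U$-modules of finite length that is closed under subquotients. Suppose completion is fully faithful on $\mathcal C$ and preserves simplicity. Then statement 2 of Theorem A holds on $\mathcal C$. Moreover, that statement can be checked after a finite extension of $K$.*

*Proof.* A nonzero submodule $V\subset\hat M$ contains a simple submodule. By Jordan–Hölder this is isomorphic to $\hat S$ for a simple $S\in\mathcal C$, and its inclusion comes from an embedding $S\to M$. Pass to $M/S$ and induct on the length. Uniqueness follows from $\hat N\cap M=N$.

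If $K'/K$ is finite and $V_{K'}=\hat N$, then $N=V_{K'}\cap M_{K'}=(V\cap M)_{K'}$. Hence $V=\widehat{V\cap M}$. ∎

### Moderate sequences

A sequence $(a_n)_{n\ge1}$ in a $K$-algebra is *moderate* if there is a finitely generated $R$-submodule $\Lambda\ni1$ with $a_n\in\Lambda^n$ for all $n$. In $U$ or $A_d$ this means that $\deg a_n=O(n)$ and $\|a_n\|_1\le C^n$ for some $C$. Moderate sequences are stable under sums, products, algebra homomorphisms, reindexing $n\mapsto cn$, and multiplication by scalars of size at most $C^n$.

A sequence $(v_n)$ in a Fréchet space is *negligible* if $q(v_n)^{1/n}\to0$ for every continuous seminorm $q$. In our completed algebras and modules, a moderate sequence times a negligible one is negligible.

For $a$ in $\hat U$ or $\hat A_d$, let $a_{(n)}$ be the sum of its terms of degree at most $n$. Then $(a_{(n)})$ is moderate and $(a-a_{(n)})$ is negligible.

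### Localization

Let $X$ be the flag variety. Normalize the twisted differential operators $\mathcal D_\lambda$ so that they act on $\mathcal O(\lambda)$ for integral $\lambda$, with $\mathcal O(\rho)$ ample. Call $\lambda$ *dominant* if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all positive roots $\alpha$.

We use the Beilinson–Bernstein theorem [BB], over any field of characteristic zero, in the following form. The ring $\Gamma(X,\mathcal D_\lambda)$ is the quotient of the enveloping algebra by the central character attached to $\lambda$. For dominant $\lambda$, the functor $\Gamma$ is exact on quasi-coherent $\mathcal D_\lambda$-modules. Consequently it sends simple modules to simple modules or zero, and $\Gamma(\mathcal D_\lambda\otimes_UM)=M$ for $M$ with this central character.

Call a nonzero holonomic $U_F$-module *basic* if it equals $\Gamma(\mathcal M)$, where $\lambda$ is dominant and $F$-rational and $\mathcal M$ is a holonomic $\mathcal D_\lambda$-module that is simple over $\bar F$. By Quillen's lemma, a basic module stays simple under every field extension.

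**Lemma 2.** *After a finite extension of $F$, a holonomic module has a finite filtration with basic quotients.*

*Proof.* Work over $\bar F$. We may assume that $M$ has a central character, and we choose a dominant $\lambda$ for it. The characteristic variety of $\mathcal D_\lambda\otimes_UM$ lies in the preimage of $\operatorname{Var}M$ under the Springer map. The fibres over $\mathbb O$ have dimension $\dim X-\frac12\dim\mathbb O$ [CG, §3.3]. By (1), this $\mathcal D_\lambda$-module is holonomic, so it has a composition series. The series is defined over a finite extension of $F$. Apply $\Gamma$. ∎

## 3. Comparison of Ext groups

In §§3–5 the field $F$ is Diophantine.

**Lemma 3.** *Let $0\ne b\in K[s]$ have tame roots. For $k_0$ large there is a $C$ such that $\big|\prod_{k=k_0}^nb(\pm k)\big|\ge C^{-n}$ for all $n\ge k_0$ and either fixed sign.*

*Proof.* It suffices to treat $b=s-a$ and the plus sign. Let $k_1\in[k_0,n]$ minimize $|a-k|$. Then $|a-k|\ge|k-k_1|$ for every $k$ in this range. So the product has absolute value at least $|a-k_1|\,|n!|\ge|a-k_1|p^{-n}$. Now use tameness. ∎

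**Lemma 4.** *Let $P$ be a continuous linear endomorphism of $K\{z_1,\dots,z_d\}$, a nonzero multiple of which preserves $R[z]$. Suppose that*

$$Pz^\beta=b(|\beta|)z^\beta+(\text{terms of lower degree}),$$

*where $b\ne0$ has tame roots. Then $P$ is bijective on $K\{z\}/K[z]$.*

*Proof.* Scale $P$ so that it preserves $R[z]$. Take $k_0$ and $C$ from Lemma 3, and let $E$ be the space of polynomials of degree less than $k_0$. Then $P$ is bijective on $K[z]/E$.

By induction on $n$, the operator $b(k_0)\cdots b(n)P^{-1}$ preserves the image of the integral polynomials of degree at most $n$. Hence $\|P^{-1}z^\beta\|_r\le(Cr)^{|\beta|}$. So $P^{-1}$ extends to a continuous inverse of $P$ on $K\{z\}/E$. Thus $P$ is bijective on both $K\{z\}/E$ and $K[z]/E$, and therefore on their quotient. ∎

Let $A=A_d(F)$, graded by $\operatorname{wt}x_i=1$ and $\operatorname{wt}\partial_i=-1$. Put $\theta=\sum x_i\partial_i$. Let $\Sigma^+$ (respectively $\Sigma^-$) be the set of operators $b(\theta)+Q$, where $0\ne b\in F[s]$ and all terms of $Q$ have positive (respectively negative) weight. The existence theorem for $b$-functions [SST, §5.1] says that each element of a holonomic $A$-module is killed by an element of $\Sigma^+$ and by an element of $\Sigma^-$.

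Consider the left $A$-module $K\{x\}/K[x]$ and the right $A$-module $\mathcal Q=K\{\partial\}/K[\partial]$, where $K[\partial]=A_d/\sum x_iA_d$. In $K[\partial]$ we have $\partial^\beta\cdot x_i=\beta_i\partial^{\beta-e_i}$ and $\partial^\beta\cdot\theta=|\beta|\partial^\beta$. By Lemma 4, $\Sigma^-$ acts bijectively on $K\{x\}/K[x]$ and $\Sigma^+$ acts bijectively on $\mathcal Q$.

**Proposition 5.** *(a) Every holonomic $A$-submodule of $K\{x\}$ lies in $K[x]$.*

*(b) $\operatorname{Tor}_j^A(\mathcal Q,H)=0$ for every holonomic $A$-module $H$ and every $j$.*

*Proof.* Part (a) is immediate from the preceding remarks.

For (b), let $\mathcal S$ be the class of finitely generated $A$-modules in which each element is killed by a member of $\Sigma^+$. It contains the holonomic modules and is closed under submodules.

We check that $\mathcal S$ contains every finite sum $H'=\bigoplus A/AP_i$ with $P_i=b_i(\theta)+Q_i\in\Sigma^+$. Let $V^jA$ be the part of weight at least $j$, and let $V^jH'$ be the filtration induced by the standard generators. Put $b=\prod b_i$. For $a$ of weight $j$ we have $b(\theta-j)a=ab(\theta)$, so

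$$b(\theta-j)V^jH'\subset V^{j+1}H'.$$

Let $h\in V^jH'$. The Rees ring of $V^\bullet A$ is isomorphic to $A[t]$, hence Noetherian. By Artin–Rees, $Ah\cap V^{k+1}H'\subset(V^1A)h$ for some $k\ge j$. Thus $\prod_{i=j}^kb(\theta-i)\,h\in(V^1A)h$, as required.

Each $H\in\mathcal S$ is a quotient of such an $H'$, and the kernel $H''$ lies in $\mathcal S$. All Tor groups of $\mathcal Q$ with $H'$ vanish, since each $P_i$ is bijective on $\mathcal Q$. Hence $\operatorname{Tor}_0(\mathcal Q,H)=0$ and $\operatorname{Tor}_{j+1}(\mathcal Q,H)=\operatorname{Tor}_j(\mathcal Q,H'')$. Induct on $j$. ∎

**Proposition 6.** *Let $M$ be a finitely generated $U_F$-module satisfying (1), and let $N$ be a holonomic $U_F$-module. Then $\operatorname{Ext}^i_{U_F}(M,\hat N/N_K)=0$ for all $i$.*

*Proof.* The module $M$ has a finite resolution by finitely generated projectives, and $\hat U$ is flat. Therefore

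$$\operatorname{RHom}_{U_F}(M,\hat N/N_K)=\operatorname{RHom}_{U_F}(M,U_F)\otimes^{\mathbf L}_{U_F}(\hat U/U)\otimes^{\mathbf L}_{U_F}N.$$

Each right module $L=\operatorname{Ext}^j_{U_F}(M,U_F)$ is finitely generated, with $\operatorname{Var}L\subset\operatorname{Var}M$. Put $U^e=U_F^{\rm op}\otimes_FU_F$. It suffices to prove

$$(\hat U/U)\otimes^{\mathbf L}_{U^e}(L\otimes_FN)=0.\tag{3}$$

*Step 1: $\hat U/U$ is a D-module on the group.* Let $d=\dim G$. Identify the big cell $\Omega\subset G$, over $\mathbb Z$, with a principal open subset of $\mathbb A^d$, so that the identity is the origin. Let $D$ be the ring of differential operators on $\Omega_F$. It is an Ore localization of $A=A_d(F)$. Right- and left-invariant vector fields give a filtered homomorphism $U^e\to D$.

The $K$-valued distributions supported at the identity form a right $D$-module. As a $U^e$-module it is the bimodule $U$. As an $A$-module it is $K[\partial]$.

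The $\xi_i$ and the $\partial_i$ are two bases of the vector fields on $\Omega$ over $\mathbb Z$. Hence $U_n^\circ$ corresponds to $R[\partial]_{\le n}$ for every $n$, and the norms $\|\cdot\|_r$ on the two sides agree. An integral operator of order $k$ maps $U_n^\circ$ into $U^\circ_{n+k}$, so $D$ acts continuously. Thus $\hat U/U$ is a right $D$-module whose restriction to $A$ is $\mathcal Q$.

*Step 2: the $D$-modules $H_j=\operatorname{Tor}_j^{U^e}(D,L\otimes N)$ are holonomic.* They are finitely generated. Using a filtered free resolution, we see that $\operatorname{gr}H_j$ is a subquotient of $\operatorname{Tor}_j^{\operatorname{gr}U^e}(\operatorname{gr}D,\operatorname{gr}L\otimes\operatorname{gr}N)$. So the characteristic variety of $H_j$ lies in

$$\{(g,\nu)\in G\times\mathfrak g^*:\ \nu\in\operatorname{Var}N,\ g\nu\in\operatorname{Var}M\}.$$

Since $N$ is killed by a central ideal of finite codimension, $\operatorname{Var}N$ lies in the nilpotent cone. The part of this set with $\nu\in\mathbb O$ maps to $(\operatorname{Var}M\cap\mathbb O)\times(\operatorname{Var}N\cap\mathbb O)$ with fibres of dimension $d-\dim\mathbb O$. By (1), it has dimension at most $d$. There are finitely many nilpotent orbits, so $H_j$ is holonomic.

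*Step 3.* Direct image under $\Omega\subset\mathbb A^d$ preserves holonomicity, so $H_j$ is a holonomic $A$-module. Since $D$ is a localization of $A$, Proposition 5 gives

$$\mathcal Q\otimes_D^{\mathbf L}H_j=\mathcal Q\otimes_A^{\mathbf L}H_j=0.$$

The left side of (3) equals $\mathcal Q\otimes_D^{\mathbf L}\big(D\otimes^{\mathbf L}_{U^e}(L\otimes N)\big)$, so it vanishes. ∎

## 4. Simplicity over the Weyl algebra

**Lemma 7.** *Let $0\ne P(t,\partial)\in A_1(F)$ and $\omega\in K[t]$. If $P_\omega=P(t,\partial-\omega)$ kills a nonzero entire function, then $\omega\in\bar F[t]$.*

*Proof.* For any $\omega\in\bar K[t]$, write $P_\omega t^s=b_\omega(s)t^{s+J}+(\text{lower powers of }t)$ with $b_\omega\ne0$.

For the given $\omega$, the polynomial $b_\omega$ is not constant. Otherwise Lemma 4 applies to $\partial^JP_\omega$ if $J\ge0$, or to $t^{-J}P_\omega$ if $J<0$. The entire solution is then a polynomial, and its degree is a root of $b_\omega$, a contradiction.

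Now consider any $\omega\in\bar K[t]$ with $b_\omega$ nonconstant. Choose a root $a$ such that no $a-j$ with $j\in\mathbb Z_{>0}$ is a root. Solving recursively gives a formal solution $y\in t^a(1+t^{-1}\bar K[[t^{-1}]])$ of $P_\omega$. So $P$ has the right factor $\partial+\omega-y'/y$ over $\bar K((t^{-1}))$.

Both $y'/y$ and all logarithmic derivatives of elements of this field lie in $t^{-1}\bar K[[t^{-1}]]$. Hence different $\omega$ give non-isomorphic rank-one quotients of the differential module defined by $P$. There are therefore only finitely many such $\omega$. They are permuted by $\operatorname{Aut}(\bar K/F)$, so their coefficients are algebraic over $F$. ∎

**Proposition 8.** *Let $H$ be a holonomic $A_d(F)$-module such that $H_K$ is simple. Then $\hat H$ is a simple $\hat A_d$-module.*

*Proof.* *Step 1: reduction to a connection.* For the Bernstein filtration, the support of $\operatorname{gr}H$ is a cone of dimension $d$ in $\mathbb A^{2d}$. The group $\mathrm{Sp}_{2d}$ is transitive on $\mathbb P^{2d-1}$, and $2(d-1)<2d-1$. So a general translate of $\{x=0\}$ meets this cone only at $0$.

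Since $\mathrm{Sp}_{2d}(\mathbb Q)$ is Zariski dense, after a rational symplectic change of generators we may assume this of $\{x=0\}$ itself. By the graded Nakayama lemma, $\operatorname{gr}H$ is finite over $F[x]$, and hence so is $H$. As $H$ carries a connection, it is projective, hence free by Quillen–Suslin. Write $H=F[x]^m$.

The operators $x_i$ and $\nabla_{\partial_i}$ are bounded for each norm on $K\{x\}^m$, so $\hat A_d$ acts on this space. The natural continuous maps between $\hat H$ and $K\{x\}^m$ are the identity on the dense subspace $H_K$. Thus $\hat H=K\{x\}^m$.

*Step 2: the determinant of a submodule.* Let $E\subset\hat H$ be a nonzero cyclic submodule. It is closed, so it is the module of global sections of a coherent subsheaf $\mathcal E\subset\mathcal O^m$ on analytic affine space [ST, §3]. This subsheaf is stable under $\nabla$. Coherent sheaves with connection are locally free, so $\mathcal E$ is a subbundle, of some rank $k\ge1$.

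The line bundle $\det\mathcal E\subset\bigwedge^k\mathcal O^m$ has a global generator $\eta$. Indeed, Tate algebras are factorial, so it has a generator $\eta_j$ on the polydisc of radius $p^j$. Normalize these generators to agree at $0$. The unit $u_j=\eta_{j+1}/\eta_j$ then satisfies $\|u_j-1\|_r\le r/p^j$ for $r\le p^j$. So the $\eta_j$ converge to a generator.

Write the connection on $\bigwedge^kH$ as $\partial_i+B_i$, with $B_i$ a matrix over $F[x]$. Then

$$\partial_i\eta+B_i\eta=\omega_i\eta\tag{4}$$

for entire functions $\omega_i$. Gauss norms are multiplicative, so $\|\omega_i\|_r\le\max(1,\|B_i\|_r)$ for all $r\ge1$. Hence each $\omega_i$ is a polynomial.

*Step 3: $\eta$ is polynomial.* Restrict (4) to a rational line parallel to the $i$-th axis, with coordinate $t$. There $(\partial-\omega_i)^j\eta=C_j\eta$ for all $j$, with matrices $C_j$ over $F[t]$. Choose a coordinate of $\eta$ that is nonzero on the line. A linear relation among the corresponding rows of the $C_j$ gives an operator as in Lemma 7.

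Thus $\omega_i$ takes values in $\bar F$ on $\mathbb Q^d$. By interpolation, the coefficients of all the $\omega_i$ lie in a finite extension $F'\subset K$ of $F$, which is again Diophantine.

By (4), the $F'[x]$-span of the coordinates of $\eta$ is an $A_d(F')$-submodule of $K\{x\}$. It is finite over $F'[x]$, hence holonomic. By Proposition 5(a), $\eta$ is polynomial.

*Step 4.* The bundle $\mathcal E$ is the kernel of $v\mapsto\eta\wedge v$. This map has a polynomial matrix of rank $m-k<m$, so its kernel contains a nonzero polynomial vector. Thus $E\cap H_K\ne0$. Simplicity gives $H_K\subset E$, so $E=\hat H$. ∎

## 5. Simplicity over $\hat U$

Let $\Gamma(\mathcal M)$ be basic, and put $M=\Gamma(\mathcal M)_K$. We prove that $\hat M$ is simple by transferring Proposition 8 from an open cell to the whole flag variety.

The Weyl translates $X_w$ of the open cell are affine spaces, and they cover $X$ over $\mathbb Z$. Choose one of them, $j:Y\hookrightarrow X$, on which $\mathcal M\ne0$. Its reduced complement $Z$ is a divisor of class $\rho$. Let $g_w$ be an equation for $Z$ on $X_w$ over $\mathbb Z$.

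Over $K$, put $A=\mathcal D_\lambda(Y)$ and $A_w=\mathcal D_\lambda(X_w)$. These are Weyl algebras, and $A\subset A_w[g_w^{-1}]$. The $A$-module $H=\mathcal M(Y)_K$ is holonomic, and it is simple by Quillen's lemma.

Since $\mathcal M$ is simple, it embeds in $j_*j^*\mathcal M$. Hence $M\subset H$. Fix $0\ne m_0\in\Gamma(\mathcal M)$, so that $M=Um_0$ and $H=Am_0$.

**Lemma 9.** *If $(P_n)$ is moderate in $A$, then $(g_w^{cn}P_n)$ and $(P_ng_w^{cn})$ are moderate in $A_w$ for all large integers $c$.*

*Proof.* Write $g=g_w$, and let $P_n\in\Lambda^n$. For $P\in\Lambda$, the operator $g^iPg^{-i}$ is a polynomial in $i$ with coefficients in $A_w[g^{-1}]$. So for large $c$ there is a finitely generated $R$-module $\Lambda'\subset A_w$ containing $g^{i+c}\Lambda g^{-i}$ for every $i\in\mathbb Z$. By telescoping, both $g^{cn}\Lambda^n$ and $\Lambda^ng^{cn}$ lie in $(\Lambda')^n$. ∎

For $k\ge0$, consider the left $U$-module

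$$B_k=\Gamma(X_K,\mathcal D_\lambda\otimes\mathcal O(kZ))=\{P\in A:\ Pg_w^k\in A_w\text{ for all }w\}.$$

In particular, $B_0$ is the image of $U$.

**Lemma 10.** *The module $B_k$ has finitely many generators $\beta_i$ with the following property. If $P_n\in B_k$ and $(P_ng_w^k)$ is moderate in $A_w$ for every $w$, then $P_n=\sum_iu_{i,n}\beta_i$ with each $(u_{i,n})$ moderate in $U$.*

*Proof.* On $X_R$, let $\Phi_l$ be the image of $U_l^\circ\otimes_R\mathcal O_{X_R}(kZ)$ in the direct image of $\mathcal D_\lambda\otimes\mathcal O(kZ)$. It is coherent for the right $\mathcal O_{X_R}$-structure.

The sheaf $\bigoplus_l\Phi_l/\Phi_{l-1}$ is a quotient of $S(\mathfrak g_R)\otimes_R\mathcal O_{X_R}(kZ)$. Since $X_R$ is projective, its global sections form a finite $S(\mathfrak g_R)$-module. So does the submodule $\bigoplus_l\Gamma(\Phi_l)/\Gamma(\Phi_{l-1})$. Lifting homogeneous generators gives elements $\beta_i$ with

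$$\Gamma(\Phi_l)\subset\sum_iU_l^\circ\beta_i\quad\text{for all }l.$$

The $R$-modules $U_l^\circ\,\mathcal O(X_{w,R})$ form a multiplicative filtration and span $A_w$ over $K$. So the hypothesis gives an integer $c$ with $p^{cn}P_ng_w^k\in U_{cn}^\circ\,\mathcal O(X_{w,R})$ for all $w$ and $n$. This says that $p^{cn}P_n\in\Gamma(\Phi_{cn})$, which proves the stated property. Applying it to constant sequences shows that the $\beta_i$ generate $B_k$. ∎

**Lemma 11.** *There are $k_0\ge1$ and elements $S_k,S_k'\in A$, for $k\ge k_0$, such that $S_km_0=S_k'm_0=m_0$ and, for each $w$, the sequences*

$$(S_kg_w^{-k})_k\qquad\text{and}\qquad(g_w^{-k}S_k'g_w^{k_0})_k$$

*lie in $A_w$ and are moderate there.*

*Proof.* We first produce a global Bernstein equation. Work over $F(s)$. The sheaf $\mathcal D_{\lambda+s\rho}$ is the subsheaf of $j_*j^*\mathcal D_\lambda$ that equals $g_w^{-s}\mathcal D_\lambda g_w^s$ on $X_w$. It acts on $j_*j^*\mathcal M$. Let $\mathcal I$ be its left ideal that equals $g_w^{-s}\mathcal D_\lambda g_w^{s+1}$ on $X_w$, and consider

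$$\mathcal I\to j_*j^*\mathcal M,\qquad P\mapsto Pm_0.$$

Bernstein's functional equation for holonomic modules [Bj, Chapter 1] says that, over $F(s)$, we have $g_w^sm_0\in\mathcal D_\lambda(X_w)g_w^{s+1}m_0$. So $m_0$ lies in the image of this map on every chart.

The weight $\lambda+s\rho$ is dominant, because none of its coroot pairings is an integer. By exactness of $\Gamma$, the element $m_0$ is the image of a global section of $\mathcal I$. Clearing denominators, we obtain $0\ne b\in F[s]$ and $Q(s)\in A[s]$ with

$$Q(s)m_0=b(s)m_0,\qquad Q_w(s):=g_w^sQ(s)g_w^{-s-1}\in A_w[s].$$

Take $k_0$ as in Lemma 3. The map $\mathcal D_\lambda\otimes\mathcal O(-k_0Z)\to\mathcal M$, $P\mapsto Pm_0$, is nonzero on $Y$, hence surjective. Exactness of $\Gamma$ gives $T\in A$ with $Tm_0=m_0$ and $Tg_w^{-k_0}\in A_w$ for all $w$.

With indices increasing from left to right, put

$$S_k=T\prod_{i=k_0}^{k-1}\frac{Q(i)}{b(i)},\qquad S_k'=\prod_{i=-k}^{-k_0-1}\frac{Q(i)}{b(i)}.$$

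Both fix $m_0$. Telescoping gives

$$S_kg_w^{-k}=Tg_w^{-k_0}\prod_{i=k_0}^{k-1}\frac{Q_w(i)}{b(i)},\qquad g_w^{-k}S_k'g_w^{k_0}=\prod_{i=-k}^{-k_0-1}\frac{Q_w(i)}{b(i)}.$$

Every $Q_w(i)$ lies in the $R$-span of the coefficients of $Q_w$, and Lemma 3 bounds the denominators. ∎

**Proposition 12.** *$\hat M$ is simple.*

*Proof.* We first draw two conclusions from the lemmas. Let $(P_n)$ be moderate in $A$, and let $c$ be any sufficiently large integer.

(a) The sequence $S_{cn}P_n=(S_{cn}g_w^{-cn})(g_w^{cn}P_n)$ is moderate in every $A_w$. By Lemma 10 with $k=0$, it is the image of a moderate sequence in $U$.

(b) The sequence $P_nS_{cn}'g_w^{k_0}=(P_ng_w^{cn})(g_w^{-cn}S_{cn}'g_w^{k_0})$ is moderate in every $A_w$. By Lemma 10 with $k=k_0$,

$$P_nm_0=P_nS_{cn}'m_0=\sum_iu_{i,n}\beta_im_0$$

with $(u_{i,n})$ moderate in $U$. This identity holds in the finitely generated $U$-module $M'=B_{k_0}m_0$, which contains $M$.

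Now let $m=um_0\in\hat M$, with $u\in\hat U$. The map $U\to A$ extends to $\hat U\to\hat A$. By Proposition 8, the image of $m$ in $\hat H$ is zero or generates $\hat H$. So there is $P\in\hat A$ with

$$Pum_0=\kappa m_0\quad\text{in }\hat H,$$

where either $(P,\kappa)=(1,0)$ or $\kappa=1$.

Let $r_i$ be finitely many generators of the annihilator of $m_0$ in $A$. Then $Pu-\kappa=\sum y_ir_i$ with $y_i\in\hat A$. The sequence

$$P_{(n)}u_{(n)}-\kappa-\sum_i(y_i)_{(n)}r_i\ \in A$$

is negligible and has degree $O(n)$. So it equals $\varepsilon_nE_n$, with $(\varepsilon_n)$ negligible in $K$ and $(E_n)$ moderate in $A$. Applying it to $m_0$ gives an identity in $H$:

$$P_{(n)}u_{(n)}m_0=\kappa m_0+\varepsilon_nE_nm_0.\tag{5}$$

Suppose $(P,\kappa)=(1,0)$. By (b), the right side of (5) tends to $0$ in $\hat M'$. The left side tends to the image of $m$. Since $\hat M\to\hat M'$ is injective, $m=0$.

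Suppose $\kappa=1$. Apply $S_{cn}$ to (5). By (a), there are moderate sequences $(a_n)$ and $(e_n)$ in $U$ with $a_nu_{(n)}m_0=m_0+\varepsilon_ne_nm_0$ in $M$. Hence

$$a_nm-m_0=a_n(u-u_{(n)})m_0+\varepsilon_ne_nm_0\longrightarrow0\quad\text{in }\hat M.$$

Since $\hat Um$ is closed, it contains $m_0$. So every nonzero element generates $\hat M$. ∎

**Proof of Theorem A, statements 1–3.** Statements 1 and 2 can be checked after finite extensions of $F$ and $K$. By Lemma 2 we may assume that all composition factors of $M$ and $N$ are base changes of basic modules.

Statement 1 follows from (2), Proposition 6 and induction on length. Statement 2 follows from Proposition 12 and Lemma 1.

The case $i=0$ of statement 1 gives full faithfulness. The essential image is closed under subquotients by statement 2, and under extensions by the case $i=1$. Finally, $\operatorname{Hom}_U(N,\hat M)=\operatorname{Hom}_U(N,M)$ for all $N\in\mathcal H_F$, which identifies the quasi-inverse. ∎

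**Proof of Corollary B.** If $M$ is dense in a coadmissible module $V$, then $\hat M\to V$ has closed dense image. Its kernel meets $M$ trivially, so it is zero by statement 2. This proves (a).

For (b), apply Proposition 6 with first argument $U_F\otimes_{U(\mathfrak k)}\sigma^*$, whose associated variety is $\mathfrak k^\perp$. Then use Shapiro's lemma and the reduction above. ∎

## 6. The arithmetic hypothesis

**It is necessary.** We prove the converse in Theorem A. Let $a\in\bar F$ be non-tame. Then $a\in\mathbb Z_p\setminus\mathbb Z$. After possibly replacing $a$ by $-a$, there are positive integers $n_1<n_2<\cdots$ with $|a-n_j|^{1/n_j}\to0$.

Choose a simple root $\alpha$ and a weight $\lambda$ over $F(a)$ with $\langle\lambda+\rho,\alpha^\vee\rangle=a$. Put $\mu=\lambda-a\alpha$. The Verma modules $M(\lambda)$ and $M(\mu)$ lie in $\mathcal H_F$, because $F(a)/F$ is finite.

Let $\Pi$ be the product of the weight spaces of $M(\lambda)$. It contains $\hat M(\lambda)=\hat U(\mathfrak n^-)v$, where $v$ is the highest weight vector. Put

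$$y=\sum_jf_\alpha^{n_j}v\in\Pi\setminus\hat M(\lambda).$$

The positive simple root vectors other than $e_\alpha$ kill $y$. For $h$ in the Cartan subalgebra,

$$e_\alpha y=\sum_jn_j(a-n_j)f_\alpha^{n_j-1}v,\qquad(h-\mu(h))y=\alpha(h)\sum_j(a-n_j)f_\alpha^{n_j}v.$$

Both series lie in $\hat M(\lambda)$. So $y$ defines a nonzero map $M(\mu)\to\Pi/\hat M(\lambda)$. Since $\Pi$ has no vector of weight $\mu$, the long exact sequence and (2) give

$$\operatorname{Ext}^1_{\hat U}(\hat M(\mu),\hat M(\lambda))\ne0.$$

On the other hand, $\lambda-\mu$ is not in the root lattice, so every algebraic extension of these modules splits along generalized weight spaces. Thus statements 1 and 3 fail. ∎

**Full faithfulness can also fail.** The following construction is in the spirit of Boutabaa's entire hypergeometric functions [Bou]. Put $n_1=1$, $n_2=2$ and $n_{j+2}=n_j+p^{jn_{j+1}}$. Let $a,a'\in\mathbb Z_p\setminus\mathbb Z_{\ge0}$ be the limits of the even and odd subsequences. Put

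$$c_n=\prod_{i=0}^{n-1}(i-a)(i-a').$$

For $n_j<n\le n_{j+1}$, the factor with $i=n_j$ gives $0<|c_n|\le p^{-jn}$.

Take $\mathfrak g=\mathfrak{sl}_2$. Then $y=\sum c_nf^nv$ lies in $\hat M(\lambda)\setminus M(\lambda)$. With $\theta=(\lambda-h)/2$, it is killed by $\theta\big(1-f(\theta-a)(\theta-a')\big)$, whose symbol does not vanish identically on the nilpotent cone. Since $Uy$ has a central character, it is holonomic. The map $\widehat{Uy}\to\hat M(\lambda)$ does not come from a map $Uy\to M(\lambda)$.

**It holds almost always.** Let $F$ be countable and Diophantine. Then $F(t)$ is Diophantine for Haar-almost every $t\in K$.

Indeed, the non-tame numbers form a null set by Borel–Cantelli. If a non-tame $a$ is algebraic over $F(t)$, then both $a$ and $t$ are transcendental over $F$. So $(t,a)$ is a generic point of one of countably many plane curves over $F$, and both projections are étale there. The exceptional $t$ therefore lie in countably many images of null sets under local analytic isomorphisms.

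## 7. Proof of Theorem C

Let $M$ be a finitely generated $U$-module that is admissible over $\mathfrak k$. After a finite extension of $K$, the reductive subgroup has a split maximal torus $T$, and the weights of $\mathfrak t=\operatorname{Lie}T$ on $M$ are $K$-rational. Then $M$ is a finite direct sum of $U$-modules, each with weights in one coset $\mu^0+X^*(T)$. Suppose first that there is only one coset.

*Step 1: moderate projectors.* Choose a finite-dimensional $\mathfrak k$-stable generating subspace $M_0$, and put $M_n=U_n^\circ M_0$. Use a basis of $X^*(T)$ to give coordinates on $\mathfrak t^*$. Let $W_{\mathfrak k}$ be the Weyl group of $\mathfrak k$, with its dot action.

There is an integer $c$ with the following property. If $\mu$ and $\sigma$ are highest weights in $M_n$, with $n\ge1$, and $w\in W_{\mathfrak k}$, then $w\cdot\mu-\sigma$ has integer coordinates in $[-cn,cn]$. Moreover, $w\cdot\mu=\sigma$ only if $w=1$ and $\mu=\sigma$. Put

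$$\phi_{n,\sigma}(\mu)=\prod_i\ \prod_{-cn\le l\le cn,\ l\ne0}\Big(1-\frac{\mu_i-\sigma_i}{l}\Big).$$

Let $z_{n,\sigma}\in Z(\mathfrak k)$ correspond to $\sum_w\phi_{n,\sigma}(w\cdot\mu)$ under the Harish-Chandra isomorphism. It acts on $M_n$ as the isotypic projection $\pi_\sigma$.

The sequences $(\phi_{n,\sigma})$ are moderate, with $\Lambda$ independent of $\sigma$, because $\sigma_i-\mu^0_i\in\mathbb Z$ and $|(cn)!|\ge p^{-cn}$.

The same holds for $(z_{n,\sigma})$. To see this, let $1=e_1,\dots,e_l$ generate $S(\mathfrak t)$ as a module over the ring $I$ of dot-invariants. Choose a finitely generated $R$-module $\Lambda_1\subset I$ with $\Lambda e_i\subset\sum_j\Lambda_1e_j$ for all $i$. Then $\Lambda^n\subset\sum_j\Lambda_1^ne_j$, and symmetrization is $I$-linear.

*Step 2: expansion of a vector.* Write $m\in\hat M$ as $\sum_{j\ge1}m_j$, with $m_j\in M_j$ and $(m_j)$ negligible. By Step 1, $\pi_\sigma(m_j)\to0$ uniformly in $\sigma$. Also

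$$\pi_\sigma(m):=\lim_nz_{n,\sigma}m=\sum_j\pi_\sigma(m_j)$$

exists. It lies in the finite-dimensional $\sigma$-isotypic part of $M$, and in every closed submodule containing $m$. By uniformity and the ultrametric inequality,

$$m=\lim_n\sum_{\sigma\text{ occurring in }M_n}\pi_\sigma(m).$$

Thus every closed submodule $V\subset\hat M$ is the closure of $V\cap M$. In particular, $\hat M$ is simple if $M$ is. Each $\pi_\sigma$ is $\mathfrak k$-linear, so a $\mathfrak k$-finite vector has only finitely many nonzero projections and lies in $M$.

*Step 3: the equivalence.* The equality $\hat M^{\mathfrak k\text{-fin}}=M$ passes to finite direct sums and descends to the original field. It gives full faithfulness. Lemma 1 then gives the assertion about submodules for $M$ of finite length. In particular, $\hat M$ has finite length.

Finally, let $V$ belong to the second category, and let $M\subset V^{\mathfrak k\text{-fin}}$ be a finitely generated $U$-submodule. After a finite extension, consider a single-coset summand $M'$ of $M$. The map $\hat M'\to V$ is injective by Step 2, so $M'$ has finite length by faithful flatness. Hence $M$ has finite length.

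The assertion about submodules now shows that $\hat M\to V$ is injective. So the length of $M$ is at most that of $V$. It follows that $V^{\mathfrak k\text{-fin}}$ itself has finite length. Its completion embeds in $V$ with closed dense image, and therefore equals $V$. ∎
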